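\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the Lubell mass bound for induced posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of M\'eroueh's theorem that a family $\f$ of subsets of $[n]$ with no induced copy of a poset $P$ satisfies $\sum_{F\in\f}1/\binom{n}{|F|}\leq c(P)$. The proof rests on one symmetry of a random permutation and gives $c(P)=4|P|^3$. A few lines of linear algebra improve this to $16h|P|$, where $h$ is the height of $P$.
\end{abstract}

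\section{Introduction}

Let $P$ be a finite non-empty partially ordered set, or \emph{poset}; its \emph{height} is the number of elements in a longest chain. We write $\p[n]$ for the hypercube formed by the subsets of $[n]=\{1,\ldots,n\}$ under inclusion. Sets $F_p$, indexed by $p\in P$, form an \emph{induced copy} of $P$ if $F_p\subseteq F_q$ holds exactly when $p\leq q$. A family $\f\subseteq\p[n]$ is \emph{$P$-free} if it contains no induced copy of $P$.

How large can a $P$-free family be? When $P$ is a chain of two elements the answer is $\binom{n}{\lfloor n/2\rfloor}$, by Sperner's Theorem \cite{sperner}. Methuku and P\'alv\"olgyi \cite{methukupalvolgyi} showed that for any fixed $P$ the answer is $O\bigl(\binom{n}{\lfloor n/2\rfloor}\bigr)$, using a higher-dimensional form of the Marcus--Tardos theorem. A finer measure of the size of $\f$ is its \emph{Lubell mass}
$$l(\f)=\sum_{F\in\f}1\Big/\binom{n}{|F|},$$
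which is at least $|\f|/\binom{n}{\lfloor n/2\rfloor}$. Lubell \cite{lubell} showed that antichains have mass at most $1$. Lu and Milans \cite{lumilans} bounded the mass of $P$-free families when $P$ is series-parallel or has height two, and conjectured that a bound exists for every $P$. M\'eroueh \cite{meroueh} proved their conjecture. Our aim is to give a simple proof of his theorem, in the following explicit form.

\begin{theorem}
\label{main}
Let $P$ be a poset. For every $n$, every $P$-free family $\f\subseteq\p[n]$ satisfies $l(\f)\leq 4|P|^3$.
\end{theorem}

The argument of \cite{meroueh} is the only earlier proof of the conjecture known to us. It develops the \emph{pivots} of Lu and Milans, which are small sets that can be traded out of (or into) a member of $\f$ to produce another member of the same size. It builds nested intervals of the hypercube in which almost all small sets are pivots. This takes a double count to find pivots, a concentration inequality for hypergraphs to keep them, an iteration from both ends of the hypercube with a hierarchy of constants, and a deletion argument to extract $P$.

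We keep the idea of trading small sets, but two changes make all of these steps unnecessary. First, the points to be traded in are chosen at the outset, as the last few points of a random permutation. They remain random as we climb the chain of initial segments, so no work is needed to keep them usable. Secondly, we allow the set produced by a trade to lie in a lower layer. That a trade is usually possible then comes down to this: each of $N$ exchangeable random variables is the strict minimum with probability at most $1/N$.

The same method also gives a better constant. This refinement plays no part in the proof of Theorem \ref{main}.

\begin{theorem}
\label{sharper}
Let $P$ be a poset of height $h$ which has an induced copy in $\p[d]$, where $d\geq 1$. For every $n$, every $P$-free family $\f\subseteq\p[n]$ satisfies $l(\f)\leq 16hd$.
\end{theorem}

One can always take $d=|P|$. If $|P|\geq2$ and $d$ is as small as possible, then $\p[d-1]$ is $P$-free and has mass $d$, so the bound is within a factor $16h$ of the truth. For comparison, the constant in \cite{meroueh} is at least exponential in $|P|$. For the size of a $P$-free family, Tomon \cite{tomon} obtained the bound $|P|^{c_h}\binom{n}{\lfloor n/2\rfloor}$ for large $n$, with $c_h=2^{O(h\log h)}$.

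The paper proceeds as follows. Section \ref{reductions} contains two easy reductions. In Section \ref{exchange} we prove the key fact, Lemma \ref{swap}, and in Section \ref{mainproof} we deduce Theorem \ref{main}. Theorem \ref{sharper} is proved in Section \ref{sharperproof}. No outside results are assumed.

\section{Two reductions}
\label{reductions}

For integers $a,b$ we write $[a,b]$ for the set of integers $s$ with $a\leq s\leq b$, and we set $\min\emptyset=\infty$. Given $\f\subseteq\p[n]$, we always let $x_1,\ldots,x_n$ be a uniformly random ordering of $[n]$, and put
$$C_s=\{x_1,\ldots,x_s\},\qquad Z=|\{s\in[0,n]:C_s\in\f\}|.$$
Since $C_s$ is a uniformly random set of size $s$, we have $\e(Z)=l(\f)$.

Our first lemma describes the copies of $P$ that we shall find. The construction is the one in the Blob Lemma of Axenovich and Walzer \cite{axenovichwalzer}, and the copies found in \cite{meroueh} have a similar shape.

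\begin{lemma}
\label{embed}
Let $X_p$, $p\in P$, be subsets of a set $M$ forming an induced copy of $P$. Let $A_0\subseteq\cdots\subseteq A_k$ be sets disjoint from $M$, and let $\rho:P\to[k]$ satisfy $\rho(p)<\rho(q)$ whenever $p<q$. Then any sets $F_p$ with
$$A_{\rho(p)-1}\cup X_p\subseteq F_p\subseteq A_{\rho(p)}\cup X_p$$
form an induced copy of $P$.
\end{lemma}

\begin{proof}
If $p<q$ then $F_p\subseteq A_{\rho(p)}\cup X_p\subseteq A_{\rho(q)-1}\cup X_q\subseteq F_q$. Conversely, if $F_p\subseteq F_q$ then intersecting with $M$ gives $X_p\subseteq X_q$, so $p\leq q$.
\end{proof}

The second lemma says that it is enough to bound the median of $Z$. It is a variant of \cite[Proposition 1]{lumilans}, and uses the chain partition method of Griggs, Li and Lu \cite{griggslilu}.

\begin{lemma}
\label{restart}
Let $K$ be a positive integer. If $\Pr(Z>K)\leq 1/2$ for every $n$ and every $P$-free $\f\subseteq\p[n]$, then $l(\f)\leq 2K$ for all such $n$ and $\f$.
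\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Condition on the event that $Z>K$ and that the $(K+1)$st smallest member of $\f$ on the chain is a given set $A$. Then $A\neq\emptyset$, and the points outside $A$ are still in uniformly random order. So the conditional expectation of $Z-K$ is the Lubell mass of the $P$-free family $\{F\setminus A:F\in\f,\ F\supseteq A\}$ on the ground set $[n]\setminus A$. By induction this is at most $2K$. Hence $\e(Z)\leq K+2K\Pr(Z>K)\leq 2K$.
\end{proof}

\section{Exchanging blocks}
\label{exchange}

Fix any family $\f\subseteq\p[n]$ and positive integers $d$ and $g$, with $d\leq n$. We set aside the last $d$ points of the random ordering, writing
$$M=\{x_{n-d+1},\ldots,x_n\}\qquad\text{and}\qquad M_S=\{x_{n-d+i}:i\in S\}\quad\text{for }S\subseteq[d].$$
We climb the rest of the chain in steps, each step adding $g$ points and then continuing until a member of $\f$ is reached. That is, $t_0=0$, and step $j\geq1$ ends at time
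$$t_j=\min\{s:\ t_{j-1}+g\leq s\leq n-d,\ C_s\in\f\}.$$
For finite $t$, the event $t_j=t$ depends only on $x_1,\ldots,x_t$.

\begin{observation}
\label{count}
If $Z>kg+d$ then $t_k<\infty$.
\end{observation}

Indeed, if $t_k=\infty$, then every $s\leq n-d$ with $C_s\in\f$ lies in $[t_j,t_j+g-1]$, where $j<k$ is the last index with $t_j\leq s$. There are at most $kg$ such values of $s$, and only $d$ values exceed $n-d$.

We say that step $j$ \emph{misses} a set $S\subseteq[d]$ if $t_j<\infty$ but there is no $F\in\f$ with
\begin{equation}
\label{sandwich}
C_{t_{j-1}}\cup M_S\subseteq F\subseteq C_{t_j}\cup M_S.
\end{equation}
To see that this is unlikely, we compare our chain with several others, each obtained by trading one block of points for $M_S$. The step can miss $S$ only if our chain reaches $\f$ before all the others. (Averaging over nearly identical chains is in the spirit of the work of Leader and Long \cite{leaderlong} on forbidden set differences.)

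\begin{lemma}
\label{swap}
Let $N\geq2$ be an integer with $(N-1)d\leq g$. For each $j\geq1$ and $S\subseteq[d]$, step $j$ misses $S$ with probability at most $1/N$.
\end{lemma}

\begin{proof}
Condition on $t_{j-1}=t$. We may assume that $t+g\leq n-d$, as otherwise $t_j=\infty$. Let $Y_1=M_S$, and let $Y_2,\ldots,Y_N$ be the first $N-1$ consecutive blocks of $|S|$ terms in the sequence $x_{t+1},\ldots,x_{t+g}$. For $s\in[t+g,n-d]$ put $D_s=C_s\cup M_S$, a set which contains all $N$ blocks. For $i\in[N]$ let
$$T_i=\min\{s\in[t+g,n-d]:D_s\setminus Y_i\in\f\}.$$
Since $D_s\setminus Y_1=C_s$, we have $T_1=t_j$.

Let $E_i$ be the event that $T_i<T_{i'}$ for all $i'\neq i$. Exchanging the blocks $Y_1$ and $Y_i$, term by term, is an involution on the orderings with $t_{j-1}=t$. It leaves every $D_s$ unchanged, so it exchanges $T_1$ with $T_i$ and fixes the other $T_{i'}$. Thus the disjoint events $E_1,\ldots,E_N$ are equally likely, and $E_1$ has probability at most $1/N$.

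If $t_j<\infty$ and $E_1$ fails, then $T_i\leq t_j$ for some $i\geq2$. The set $F=D_{T_i}\setminus Y_i$ belongs to $\f$, and it satisfies \eqref{sandwich} because $Y_i$ is disjoint from $C_t\cup M_S$. So step $j$ does not miss $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainproof}

List the elements of $P$ as $p_1,\ldots,p_m$ so that $p_i<p_j$ implies $i<j$. The sets $S_j=\{i:p_i\leq p_j\}$ form an induced copy of $P$ in $\p[m]$. Let $\f\subseteq\p[n]$ be $P$-free. By Lemma \ref{restart} it suffices to show that $\Pr(Z>2m^3)\leq1/2$. As $Z\leq n+1$, we may assume that $n\geq m$.

Take $d=m$ and $g=(2m-1)m$ in Section \ref{exchange}, so that $mg+d\leq2m^3$. If $Z>2m^3$ then $t_m<\infty$, by Observation \ref{count}. In that case there is some $j\in[m]$ such that step $j$ misses $S_j$, since otherwise Lemma \ref{embed}, with $A_j=C_{t_j}$, $X_{p_j}=M_{S_j}$ and $\rho(p_j)=j$, would give an induced copy of $P$ in $\f$. Lemma \ref{swap} with $N=2m$ now shows that
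$$\Pr(Z>2m^3)\leq\sum_{j=1}^m\Pr(\text{step $j$ misses $S_j$})\leq m\cdot\frac1{2m}=\frac12,$$
and the theorem follows. \qed

\section{Proof of Theorem \ref{sharper}}
\label{sharperproof}

To improve the constant, we show that a typical step misses no set at all. We need the following lemma, which is what the linear algebra argument of Frankl and Pach \cite{franklpach} yields. Here $W^{(d)}$ is the collection of $d$-element subsets of $W$.

\begin{lemma}
\label{shatter}
Let $W$ be a finite set, let $d\geq1$, and let $\G\subseteq W^{(d)}$ with $|\G|>\binom{|W|}{d-1}$. There is a non-empty $\HH\subseteq\G$ such that whenever $R\subseteq H\in\HH$, some $G\in\HH$ satisfies $G\cap H=R$.
\end{lemma}

\begin{proof}
There are real numbers $\alpha_G$, $G\in\G$, not all zero, such that $\sigma(U)=\sum_{G\supseteq U}\alpha_G$ vanishes for every $U\in W^{(d-1)}$, because there are more unknowns than equations. The identity $(d-|U|)\sigma(U)=\sum_{x\in W\setminus U}\sigma(U\cup\{x\})$ then shows that $\sigma(U)=0$ whenever $|U|<d$. Let $\HH=\{G\in\G:\alpha_G\neq0\}$. For $R\subseteq H\in\HH$, inclusion--exclusion gives
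$$\sum_{G:\,G\cap H=R}\alpha_G=\sum_{U:\,R\subseteq U\subseteq H}(-1)^{|U\setminus R|}\sigma(U)=\pm\alpha_H\neq0,$$
so the sum on the left has a non-zero term.
\end{proof}

In the setting of Section \ref{exchange}, call a step \emph{faulty} if it misses at least one subset of $[d]$.

\begin{lemma}
\label{faulty}
For each $j\geq1$, step $j$ is faulty with probability at most $d/(g+1)$.
\end{lemma}

\begin{proof}
Condition on $t_{j-1}=t$, where again we may assume $t+g\leq n-d$. Condition also on all $x_i$ with $i\notin[t+1,t+g]\cup[n-d+1,n]$. The other $g+d$ points form a fixed set $W$, and $M$ is uniformly distributed in $W^{(d)}$. The sets $D_s=C_s\cup M$, for $s\in[t+g,n-d]$, are fixed too, and hence so is the function
$$T(G)=\min\{s\in[t+g,n-d]:D_s\setminus G\in\f\},\qquad G\in W^{(d)}.$$
Note that $T(M)=t_j$.

Call $H\in W^{(d)}$ \emph{good} if for every $R\subseteq H$ there is $G\in W^{(d)}$ with $G\cap H=R$ and $T(G)\leq T(H)$. At most $\binom{g+d}{d-1}$ sets fail to be good: otherwise we could apply Lemma \ref{shatter} to them, and a member of $\HH$ maximizing $T$ would be good after all. So $M$ fails to be good with probability at most $\binom{g+d}{d-1}/\binom{g+d}{d}=d/(g+1)$.

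Suppose that $M$ is good and $t_j<\infty$. Given $S\subseteq[d]$, choose $G\in W^{(d)}$ with $G\cap M=M\setminus M_S$ and $T(G)\leq t_j$. Then $F=D_{T(G)}\setminus G$ belongs to $\f$, and it satisfies \eqref{sandwich} because $W$ is disjoint from $C_t$. Hence step $j$ is not faulty.
\end{proof}

We can now prove Theorem \ref{sharper}. Let $\f\subseteq\p[n]$ be $P$-free. By Lemma \ref{restart} it suffices to show that $\Pr(Z>8hd)\leq1/2$, and we may assume that $n\geq d$. Take $g=4d$ and $k=2h-1$.

Suppose that $Z>8hd$, so that $t_k<\infty$ by Observation \ref{count}. We claim that at least $h$ of the first $k$ steps are faulty. If not, there are steps $j_1<\cdots<j_h\leq k$ which are not faulty. Let $S_p$, $p\in P$, be an induced copy of $P$ in $\p[d]$, and set $\rho(p)=j_i$, where $i$ is the size of a longest chain of $P$ with top element $p$. Lemma \ref{embed}, with $A_j=C_{t_j}$ and $X_p=M_{S_p}$, then gives an induced copy of $P$ in $\f$, a contradiction.

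By Lemma \ref{faulty}, the expected number of faulty steps among the first $k$ is at most $k/4<h/2$. Markov's inequality therefore gives $\Pr(Z>8hd)\leq1/2$. \qed

\begin{thebibliography}{10}

\bibitem{axenovichwalzer}
M. Axenovich and S. Walzer, Boolean lattices: Ramsey properties and embeddings, \emph{Order} 34 (2017), 287--298.

\bibitem{franklpach}
P. Frankl and J. Pach, On disjointly representable sets, \emph{Combinatorica} 4 (1984), 39--45.

\bibitem{griggslilu}
J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families, \emph{J. Combin. Theory Ser. A} 119 (2012), 310--322.

\bibitem{leaderlong}
I. Leader and E. Long, Forbidding a set difference of size 1, \emph{Discrete Appl. Math.} 169 (2014), 247--249.

\bibitem{lumilans}
L. Lu and K. G. Milans, Set families with forbidden subposets, \emph{J. Combin. Theory Ser. A} 136 (2015), 126--142; arXiv:1408.0646.

\bibitem{lubell}
D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1 (1966), 299.

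\bibitem{meroueh}
A. M\'eroueh, Lubell mass and induced partially ordered sets, arXiv:1506.07056. Published as: A LYM inequality for induced posets, \emph{J. Combin. Theory Ser. A} 155 (2018), 398--417.

\bibitem{methukupalvolgyi}
A. Methuku and D. P\'alv\"olgyi, Forbidden hypermatrices imply general bounds on induced forbidden subposet problems, \emph{Combin. Probab. Comput.} 26 (2017), 593--602.

\bibitem{sperner}
E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

\bibitem{tomon}
I. Tomon, Forbidden induced subposets of given height, \emph{J. Combin. Theory Ser. A} 161 (2019), 537--562; arXiv:1708.07711.

\end{thebibliography}

\end{document}
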